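# Anticanonical rings of rational manifolds with nef anticanonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Kähler manifold with nef anticanonical bundle is built from Ricci-flat factors and a rationally connected one. We show that the rationally connected case contains Hilbert's fourteenth problem: up to a Veronese subring, the Cox ring of the blow-up of a projective space in an arbitrary finite spanning set is the anticanonical ring of a rational manifold with nef anticanonical bundle. In particular this ring need not be finitely generated. We also compute the Lelong numbers of the metric with minimal singularities on these manifolds, and show that in general no modification resolves its singularities.

## 1. Introduction

Let $X$ be a compact Kähler manifold with $-K_X$ nef. Cao and Höring [CH17] proved in several cases that its Albanese map is locally trivial. By [Cao19, CH19, MWWZ25] this is now known in general, and the universal cover of $X$ is the product of a Ricci-flat manifold and a rationally connected manifold with nef anticanonical bundle. What remains to be understood is the rationally connected factor.

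If its anticanonical bundle is semiample, this factor is described by a Calabi–Yau fibration. Already in [CH17] the authors point to the other case, the classification of manifolds such that $-K_X$ is nef and not semiample, as a basic difficulty. One would at least hope for an anticanonical model and for some control of the singularities of $-K_X$:

**1.1. Question.** *Let $X$ be a rationally connected projective manifold such that $-K_X$ is nef. Is the ring $R(X,-K_X)=\bigoplus_{m\ge 0}H^0(X,-mK_X)$ finitely generated? Can the singularities of a metric with minimal singularities on $-K_X$ be resolved by a modification?*

In dimension at most three the ring is finitely generated, since either $-K_X$ is semiample [Kaw85] or its Iitaka dimension is at most one. The non-semiample threefolds are studied in [BP04, Xie24]. Koike [Koi17] found rational surfaces such that $-K_X$ is nef but not hermitian semipositive, and the surfaces with semipositive $-K_X$ are classified in [CFSTZ26]. Numerical nonvanishing for nef $-K_X$ holds on threefolds [LMPTX23], and nonvanishing for semipositive $-K_X$ has been announced in every dimension [Ope26].

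We prove that both parts of Question 1.1 have a negative answer, and that the anticanonical rings which occur are very general.

**1.2. Theorem.** *Let $Z$ be the blow-up of $\mathbb P^r$, $r\geq 2$, in $n$ distinct points $p_1,\dots,p_n$ which span $\mathbb P^r$. Denote by $L$ the hyperplane class and by $E_1,\dots,E_n$ the exceptional divisors. Then there exists a rational projective manifold $X$ of dimension $3n-3$ such that $-K_X$ is nef and*
$$
H^0(X,-mK_X)\simeq\bigoplus_{(n+1)j-\sum m_k=2(n+1)m}H^0\Big(Z,\ jL-\sum_k m_kE_k\Big)
$$
*for all $m\geq0$, compatibly with multiplication. Thus $R(X,-K_X)$ is a Veronese subring of $\operatorname{Cox}(Z)$ for a positive grading.*

**1.3. Corollary.** *There exists a rational projective manifold $X$ of dimension $24$ such that $-K_X$ is nef and $R(X,-K_X)$ is not finitely generated.*

Theorem 1.2 is a special case of a statement about invariants. Let $V$ and $W$ be vector spaces of dimension $p\geq3$ and $q\geq1$. A linear subspace $U\subset\operatorname{Hom}(V,W)$ acts on $V\times W$ by $u\cdot(z,y)=(z,y+u(z))$. We set
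$$
\Lambda:=\mathbb C[V\times W]^U=\bigoplus_{k\geq0}\Lambda_k ,
$$
where the coordinates $z$ have degree one and the coordinates $y$ have degree two. The counterexamples to Hilbert's fourteenth problem in [Nag59, Muk04, Tot08] are of this form.

**1.4. Theorem.** *If $\dim U\leq p-2$, there exists a rational projective manifold $X_U$ of dimension $2p+q-3$ such that $-K_{X_U}$ is nef and*
$$
R(X_U,-K_{X_U})\simeq\bigoplus_{m\geq0}\Lambda_{2(q+1)m}.
$$

The condition on $\dim U$ can always be achieved by enlarging $V$, which replaces $\Lambda$ by a polynomial ring over $\Lambda$.

Here is the idea of the proof. On a flat bundle over an abelian variety, the sections of a linearised line bundle are governed by the invariants of the monodromy. This is the mechanism behind Serre's example [DPS94, Ex.1.7] and the non-semiample threefold of [CH17], and it is used systematically in [Mül25]. The link between such bundles and Hilbert's fourteenth problem is also known, cf. [Bri09]. We claim no novelty for irregular manifolds.

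A rational manifold has no monodromy. We therefore replace the abelian variety by a rational manifold $A$ fibred in abelian varieties over $\mathbb P^{p-1}$. Although $H^1(A,\mathcal O_A)=0$, the group $H^1(\mathcal O)$ of a general fibre is generated by global classes after twisting by the hyperplane class $H$. We use these classes to build a vector bundle whose restriction to the fibre over $z$ is flat, with monodromy given by the vectors $u(z)$. The coordinates of the base play the role of the variables $z$, so the twist needed is only $2H$, whatever the size of $U$. This is exactly compensated by $-K_A=2H$.

The second part of the paper deals with metrics. We show that on $X_U$ every Lelong number of the metric with minimal singularities is computed by the pluri-anticanonical systems (Theorem 5.2). This gives:

**1.5. Theorem.** *Let $X$ be the manifold of Theorem 1.2, and let $\varphi_{\min}$ be a metric with minimal singularities on $-K_X$.*

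*(i) There exists a prime divisor $\Sigma\subset X$ along which the generic Lelong number of $\varphi_{\min}$ is*
$$
(n+1)\,\frac{n-1-\tau}{n+1-\tau},\qquad\text{where}\quad \tau:=\sup_D\frac{\sum_k\operatorname{mult}_{p_k}D}{\deg D}
$$
*and $D$ runs over the hypersurfaces of $\mathbb P^r$.*

*(ii) For nine very general points of $\mathbb P^2$, the metric $\varphi_{\min}$ does not have generalised algebraic singularities. In particular it does not have analytic singularities.*

For $r=2$ the number $1/\tau$ is the multipoint Seshadri constant. Hence Nagata's conjecture, that $\tau=\sqrt n$ for $n\geq10$ very general points, is a statement about one Lelong number of a nef anticanonical bundle. A proof of this conjecture has been announced by OpenAI, see [Tev26]. It implies that the number in (i) is irrational if $n$ is not a square. None of our proofs uses it.

We do not obtain a classification of the non-semiample case. Our results show what such a classification has to contain: if it determines the anti-plurigenera, it has to control interpolation with multiplicities at arbitrary point configurations. We have not tried to minimise the dimension in Corollary 1.3.

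### Notation and terminology

We work over $\mathbb C$. For a vector bundle $\mathcal E$ we denote by $\mathbb P(\mathcal E)$ the bundle of lines in $\mathcal E^*$. We abbreviate plurisubharmonic by psh.

**1.6. Definition.** *Let $M$ be a line bundle on a projective manifold. A positive metric on $M$ is a psh function $\varphi\not\equiv-\infty$ on the complement of the zero section in $M^*$ such that $\varphi(\lambda\ell)=\varphi(\ell)+\log|\lambda|$. It has minimal singularities if $\varphi'\leq\varphi+O(1)$ for every positive metric $\varphi'$.*

Composing $\varphi$ with local frames gives the usual local weights. Every pseudoeffective line bundle has a metric with minimal singularities [DPS01, Thm.1.5]. A non-zero section $s\in H^0(mM)$ defines the positive metric $\frac1m\log|s|$.

**1.7. Definition.** *Let $v=c\cdot\operatorname{ord}_E$ be a divisorial valuation, where $c>0$ and $E$ is a prime divisor on a smooth modification. We denote by $v(\varphi)$ the generic Lelong number along $E$ of the pull-back of $\varphi$, multiplied by $c$. We set*
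$$
v(\|M\|):=\inf\{v(s)/m\mid m\geq1,\ 0\neq s\in H^0(mM)\}.
$$

**1.8. Definition.** (cf. [LP20]) *A positive metric has generalised algebraic singularities if, on some smooth projective modification, its curvature current is the sum of an effective $\mathbb R$-divisor and a closed positive current all of whose Lelong numbers vanish.*

## 2. A projective bundle over an abelian fibration

**2.1. Setup.** Let $U\subset\operatorname{Hom}(V,W)$ be as in Theorem 1.4 and set $g:=p-2$. We fix elements $u_1,\dots,u_g$ which span $U$. They need not be independent. For $z\in V$ we set
$$
U(z):=\{u(z)\mid u\in U\}\subset W .
$$
Let $\mathbb P\simeq\mathbb P^{p-1}$ be the space of lines in $V$. Let $A_1,\dots,A_g\subset\mathbb P\times\mathbb P^2$ be general divisors of bidegree $(1,3)$, and let
$$
\pi\colon A:=A_1\times_{\mathbb P}\dots\times_{\mathbb P}A_g\longrightarrow\mathbb P
$$
be their fibre product. We denote by $H$ the pull-back of the hyperplane class of $\mathbb P$.

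Let $\Omega\subset V\setminus\{0\}$ be the Zariski open cone of those $z$ such that the fibres $C_1,\dots,C_g$ of $A_1,\dots,A_g$ over $[z]$ are smooth cubics. Over $\Omega$ the map $\pi$ is smooth, with fibre $A_z=C_1\times\dots\times C_g$. We may assume that $\Omega$ contains a given non-zero vector.

**2.2. Lemma.** *In the situation of Setup 2.1 the following holds:*

*(i) $A$ is a rational projective manifold of dimension $2p-3$, and $-K_A=2H$.*

*(ii) There exist classes $e_1,\dots,e_g\in H^1(A,\mathcal O_A(H))$ such that for every $z\in\Omega$, the restriction of $e_k$ to $A_z$ is the pull-back of a generator of $H^1(C_k,\mathcal O_{C_k})$.*

*Proof.* The variety $A\subset\mathbb P\times(\mathbb P^2)^g$ is the intersection of general members of $g$ base-point free linear systems. So it is smooth of pure dimension $p-1+g$, and adjunction gives $K_A=(g-p)H=-2H$. The fibres of $A\to(\mathbb P^2)^g$ are linear subspaces of $\mathbb P^{p-1}$ defined by $p-2$ equations, hence non-empty and connected. Thus $A$ is connected. The generic fibre is a projective space, so $A$ is rational.

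On $\mathbb P\times\mathbb P^2$ we have the exact sequence
$$
0\to\mathcal O(0,-3)\to\mathcal O(1,0)\to\mathcal O_{A_k}(H)\to0 .
$$
It yields $H^1(A_k,\mathcal O_{A_k}(H))\simeq H^2(\mathbb P^2,\mathcal O(-3))\simeq\mathbb C$. Its restriction to $[z]\times\mathbb P^2$ is the ideal sequence of $C_k$, so the restriction map to $H^1(C_k,\mathcal O_{C_k})$ is an isomorphism. We take for $e_k$ the pull-back of a generator. ∎

Choose a finite affine cover $(A^\alpha)$ of $A$ and cocycles $e_k^{\alpha\beta}$ representing $e_k$. We consider $u_k$ as a section of $W\otimes\mathcal O_A(H)$. Then $\sum_k e_k^{\alpha\beta}u_k$ is a cocycle with values in $W\otimes\mathcal O_A(2H)$, and it defines an extension
$$
0\to\mathcal O_A(2H)\to\mathcal E\to W^*\otimes\mathcal O_A\to0. \tag{1}
$$
We set $X_U:=\mathbb P(\mathcal E)$ and denote by $\xi$ the tautological line bundle.

**2.3. Proposition.** *$X_U$ is a rational projective manifold of dimension $2p+q-3$, and $-K_{X_U}=(q+1)\xi$ is nef.*

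*Proof.* The bundle $\mathcal E$ has rank $q+1$, and $K_A+\det\mathcal E=0$ by Lemma 2.2. This gives the dimension and the canonical bundle. The projectivisation of a vector bundle on a rational variety is rational. Finally $\mathcal E$ is nef, since it is an extension of nef vector bundles. ∎

**2.4. Remark.** When $(u_1,\dots,u_g)$ varies in $\operatorname{Hom}(V,W)^g$, the manifolds $X_U$ form a single smooth projective family. Over the origin the extension (1) splits and the anticanonical bundle is base-point free. Multiplying all the $u_k$ by the same non-zero scalar does not change $X_U$. So every $X_U$ is an arbitrarily small deformation of a manifold with base-point free anticanonical bundle.

We will use the following coordinates. The complement of the zero section in $\xi^*$ is the complement of the zero section in $\mathcal E^*$. Over $A^\alpha$ we have $\mathcal E^*=\mathcal O(-2H)\oplus(W\otimes\mathcal O)$. For $a\in A^\alpha$, a vector $z\in V$ representing $\pi(a)$, $t\in\mathbb C$ and $y\in W$, we denote by $(a,z,t,y)$ the vector $(t\,z^{\otimes2},y)\in\mathcal E^*_a$. Thus
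$$
(a,\lambda z,t,y)=(a,z,\lambda^2t,y), \tag{2}
$$
and the change of chart is
$$
y_\alpha=y_\beta+t\sum_k e_k^{\alpha\beta}(a,z)\,u_k(z). \tag{3}
$$
In particular the class of $y$ modulo $U(z)$ does not depend on the chart.

## 3. Invariance of sections and metrics

We start with a Liouville theorem.

**3.1. Lemma.** *Let $\Phi$ be a psh function on $\mathbb C^g\times\mathbb C^g$ such that $\Phi(\zeta,\sigma)\leq\log(1+|\sigma-\bar\zeta|)+C$. Then $\Phi$ is constant.*

*Proof.* The subspace $\{\sigma=\bar\zeta\}$ is totally real of maximal dimension. After a linear change of coordinates we can suppose that $\Phi(x)\leq\log(1+|\operatorname{Im}x|)+C'$ on $\mathbb C^{2g}$. For $a,b\in\mathbb R^{2g}$ the subharmonic function $\lambda\mapsto\Phi(a+\lambda b)$ is at most $C'$ on $\mathbb R$ and grows at most logarithmically. By the Phragmén–Lindelöf principle in the upper half-plane we have $\Phi(a+\sqrt{-1}\,b)\leq C'$. Thus $\Phi$ is bounded above, hence constant. ∎

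An element $F\in\Lambda_{2m}$ involves only even degrees in $z$. Hence
$$
s_F(a,z,t,y):=F(\sqrt t\,z,y) \tag{4}
$$
is a homogeneous polynomial of degree $m$ in $(t,y)$. It is compatible with (2), and with (3) since $F$ is $U$-invariant. So $s_F\in H^0(X_U,m\xi)$.

**3.2. Proposition.** *(i) Let $\varphi$ be a positive metric on $\xi$. Then there exists a $U$-invariant psh function $\psi$ on $V\times W$ such that*
$$
\psi(\lambda z,\lambda^2y)=\psi(z,y)+2\log|\lambda|\qquad\forall\,\lambda\in\mathbb C^* \tag{5}
$$
*and $\varphi(a,z,t,y)=\psi(\sqrt t\,z,y)$ whenever $z\in\Omega$ and $t\neq0$.*

*(ii) For every $m\geq 0$ the map $\Lambda_{2m}\to H^0(X_U,m\xi)$, $F\mapsto s_F$, is an isomorphism.*

*Proof.* *Step 1. Invariance along a smooth fibre.* Fix $z\in\Omega$ and let $Y_z\subset\mathcal E^*$ be the set of vectors $(a,z,1,y)$. It is an affine bundle over $A_z$. Let $\zeta_k$ be a linear coordinate on the universal cover of $C_k$. By Lemma 2.2(ii) and the Dolbeault isomorphism there exist smooth functions $b_k^\alpha$ on $A^\alpha\cap A_z$ and constants $c_k\neq0$ such that
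$$
b_k^\alpha-b_k^\beta=e_k^{\alpha\beta},\qquad\bar\partial b_k^\alpha=c_k\,d\bar\zeta_k .
$$
By (3) the expression $\eta:=y_\alpha-\sum_kb_k^\alpha u_k(z)$ does not depend on $\alpha$, and $(a,\eta)\colon Y_z\to A_z\times W$ is a diffeomorphism. Since $\varphi$ is upper semicontinuous and logarithmically homogeneous, and $A_z$ is compact, we have
$$
\varphi\leq\log(1+|\eta|)+C\quad\text{on }Y_z. \tag{6}
$$
Fix $y_0\in W$. Define $\iota\colon\mathbb C^g\times\mathbb C^g\to Y_z$ by sending $(\zeta,\sigma)$ to the point with
$$
a=[\zeta],\qquad\eta=y_0+\sum_kc_k(\sigma_k-\bar\zeta_k)\,u_k(z).
$$
In a chart we have $y_\alpha=y_0+\sum_k(b_k^\alpha-c_k\bar\zeta_k+c_k\sigma_k)u_k(z)$, so $\iota$ is holomorphic. Its image is the set of all $(a,z,1,y)$ with $y\in y_0+U(z)$. By (6) and Lemma 3.1 the function $\varphi\circ\iota$ is constant, possibly equal to $-\infty$. Therefore
$$
\psi(z,y):=\varphi(a,z,1,y)
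$$
depends neither on $a\in A_z$ nor on the chart, and it is a $U$-invariant function on $\Omega\times W$.

*Step 2. Extension.* Since $\pi$ has local holomorphic sections over $\Omega$, the function $\psi$ is psh. Choose compact subsets of the $A^\alpha$ which still cover $A$. If $a$ lies in these subsets and $(z,y)$ in a compact subset of $(V\setminus\{0\})\times W$, the vectors $(a,z,1,y)$ stay in a compact set disjoint from the zero section. So $\psi$ is locally bounded above near every point of $(V\setminus\{0\})\times W$, and extends to a psh function on this set. It then extends across $\{0\}\times W$, which has codimension at least two.

On $\Omega\times W$ the identity (5) and the formula for $\varphi$ follow from (2). Two psh functions which agree almost everywhere are equal, so (5) and the $U$-invariance hold on $V\times W$. This proves (i).

*Step 3. Sections.* The injectivity in (ii) and the case $m=0$ are clear. Let $m\geq 1$ and $0\neq s\in H^0(X_U,m\xi)$. By Step 1 applied to $\frac1m\log|s|$, the holomorphic function $s\circ\iota$ has constant modulus, so it is constant. Hence $F(z,y):=s(a,z,1,y)$ is a well-defined $U$-invariant holomorphic function on $\Omega\times W$. As in Step 2 it extends to $V\times W$, by the theorems of Riemann and Hartogs. Since $F(\lambda z,\lambda^2y)=\lambda^{2m}F(z,y)$, it is a polynomial. Thus $F\in\Lambda_{2m}$ and $s=s_F$. ∎

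**Attribution.** For $g=1$, Step 1 is essentially the computation of the positive currents in Serre's example [DPS94, Ex.1.7].

## 4. Proof of Theorems 1.2 and 1.4

*Proof of Theorem 1.4.* The map $F\mapsto s_F$ is multiplicative, so we conclude by Propositions 2.3 and 3.2(ii). ∎

*Proof of Theorem 1.2.* Represent the points by vectors $p_k\in\mathbb C^{r+1}$. We take $V=W=\mathbb C^n$ and
$$
U:=\Big\{\operatorname{diag}(c_1,\dots,c_n)\ \Big|\ \sum_kc_kp_k=0\Big\}, \tag{7}
$$
so $\dim U=n-r-1\leq n-2$. We set $X:=X_U$, choosing $A$ such that $(1,0,\dots,0)\in\Omega$.

The ring $\Lambda$ is graded by the degree $j$ in $y$ and the degrees $a_k$ in the pairs of variables $(z_k,y_k)$. By the Nagata–Mukai isomorphism (cf. Appendix A) we have $\Lambda\simeq\operatorname{Cox}(Z)$. The piece of multidegree $(j,a_1,\dots,a_n)$ corresponds to the class $jL-\sum m_kE_k$ with $m_k=j-a_k$. Its degree in $z$ is
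$$
i=\sum_ka_k-j=(n-1)j-\sum_km_k . \tag{8}
$$
Thus its total degree is $i+2j=(n+1)j-\sum m_k$, and we conclude by Theorem 1.4. ∎

*Proof of Corollary 1.3.* Take nine very general points of $\mathbb P^2$. The ring $R(X,-K_X)$ is graded by $\operatorname{Pic}(Z)$, and every effective class has a positive multiple which occurs in it. If the ring were finitely generated, the effective cone of $Z$ would be polyhedral. Yet $Z$ contains infinitely many $(-1)$-curves [Nag60]. ∎

The construction applies to other Cox rings as well.

**4.1. Corollary.** *Let $\mathcal F$ be a vector bundle of rank at least two on $\mathbb P^r$, $r\geq2$. Then a Veronese subring of a polynomial ring over $\operatorname{Cox}(\mathbb P(\mathcal F))$, for a positive grading, is the anticanonical ring of a rational projective manifold with nef anticanonical bundle.*

*Proof.* By Castelnuovo–Mumford regularity we can twist $\mathcal F$ so that there is a presentation
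$$
\mathcal O(-1)^{\oplus l}\to W\otimes\mathcal O\to\mathcal F^*\to0 .
$$
It defines a subspace $U\subset\operatorname{Hom}(\mathbb C^{r+1},W)$ with $\mathcal F^*_{[z]}=W/U(z)$. The invariants of degree $i$ in $z$ and $j$ in $y$ are the sections of $S^jW^*\otimes\mathcal O(i)$ which lie in the subbundle $S^j\mathcal F\otimes\mathcal O(i)$. Hence $\Lambda=\operatorname{Cox}(\mathbb P(\mathcal F))$. Now enlarge $V=\mathbb C^{r+1}$ by a summand on which all the $u\in U$ vanish, and apply Theorem 1.4. ∎

## 5. Minimal singularities

### 5.A. Approximation by invariants

Since $\xi$ is in general not big, we cannot approximate its metrics by sections directly on $X_U$. We will instead apply Demailly's approximation method [Dem92] on a slice of the action of $U$. The functions obtained on the slice give invariants with poles. The point is that the order of these poles does not depend on the degree.

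We use the Ohsawa–Takegoshi theorem [OT87] in the following form, obtained by extending successively along a flag of affine subspaces. If $\Phi$ is psh on $\mathbb C^d$ and $\Phi(x_0)>-\infty$, there exists an entire function $f$ such that $f(x_0)=1$ and
$$
\int_{\mathbb C^d}|f|^2e^{-\Phi}(1+|x-x_0|^2)^{-2d}\leq C_d\,e^{-\Phi(x_0)}. \tag{9}
$$

**5.1. Lemma.** *There exist $d\in\mathbb N$ and a non-zero homogeneous polynomial $h(z)$ with the following property. Let $\psi\not\equiv-\infty$ be a $U$-invariant psh function on $V\times W$ satisfying (5), and let $m\geq1$. Then there are finitely many homogeneous elements $F_l\in\Lambda$ of degree larger than $2m-2d$ such that on every bounded subset of $V\times W$ we have*
$$
|h|^{12d}e^{2m\psi}\leq C\sum_l|F_l|^2
$$
*for some constant $C$.*

*Proof.* *Step 1. The slice.* Let $\rho$ be the maximal dimension of the spaces $U(z)$. After renumbering the $u_k$, we can choose a subspace $W'\subset W$ of codimension $\rho$ such that the determinant $h(z)$ of $u_1(z),\dots,u_\rho(z)$ in $W/W'$ is not identically zero. If $\rho=0$ we set $h=1$.

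For $h(z)\neq0$ we have $W=U(z)\oplus W'$. Let $Q(z)\colon W\to W'$ be the projection. It is homogeneous of degree zero in $z$, and $hQ$ is polynomial. We set
$$
S:=V\times W',\qquad d:=\dim S,\qquad\theta(z,y):=(z,Q(z)y)\in S .
$$
On $\{h\neq0\}$ the map $\theta$ is $U$-invariant and $\psi=\psi\circ\theta$. In particular $\psi|_S\not\equiv-\infty$.

*Step 2. Approximation on the slice.* Let $\mathcal H$ be the Hilbert space of holomorphic functions on $S$ such that
$$
\|f\|^2:=\int_S|f|^2e^{-2m\psi}(1+|x|^2)^{-2d}<\infty .
$$
The norm is invariant under $(z,y)\mapsto(\lambda z,\lambda^2y)$ for $|\lambda|=1$. So the weighted homogeneous components of an element of $\mathcal H$ are in $\mathcal H$, and they are pairwise orthogonal.

Let $0\neq f\in\mathcal H$ be homogeneous of degree $k$, and set $D:=p+2\dim W'\leq2d$. For $\nu\in\mathbb Z$ consider the shell $2^\nu\leq|z|+|y|^{1/2}<2^{\nu+1}$. By (5) the integral of $|f|^2e^{-2m\psi}$ over this shell equals $c\cdot4^{\nu(k-2m+D)}$ with $c>0$. On the shell the factor $(1+|x|^2)^{-2d}$ is bounded below by a positive constant for $\nu\leq0$, and by a positive multiple of $4^{-4d\nu}$ for $\nu\geq0$. Since $\|f\|$ is finite we obtain $0<k-2m+D<4d$.

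Thus $\mathcal H$ has a finite orthonormal basis $(f_l)$ of homogeneous polynomials of degree larger than $2m-2d$. Apply (9) to $\Phi=2m\psi|_S$ and use the inequality $1+|x-x_0|^2\leq2(1+|x|^2)(1+|x_0|^2)$. By the extremal property of the Bergman kernel we get
$$
e^{2m\psi(x_0)}\leq C(1+|x_0|^2)^{2d}\sum_l|f_l(x_0)|^2\qquad\forall\,x_0\in S. \tag{10}
$$

*Step 3. The order of the poles.* Let $(z,y)$ vary in a bounded set, with $h(z)\neq0$. The constants below may depend on this set, on $\psi$ and on $m$. The point $x:=\theta(z,y)$ satisfies $|x|\leq C|h(z)|^{-1}$. Let $B\subset S$ be the ball with centre $x$ and radius $c|h(z)|^2$, where $c>0$ is small.

For $(z',y')\in B$ we have $|h(z')|\geq|h(z)|/2$. Since $|dQ|\leq C|h|^{-2}$, this gives $|Q(z')-Q(z)|\leq C$. Hence $y'':=y'-Q(z')y\in W'$ is bounded. As $(z',y')=\theta(z',y+y'')$, we obtain
$$
\psi(z',y')=\psi(z',y+y'')\leq C .
$$
Moreover $(1+|x'|^2)^{2d}\leq C|h(z)|^{-4d}$ for $x'\in B$. The mean value inequality on $B$ now yields
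$$
|f_l(x)|^2\leq C|h(z)|^{-4d}\int_B|f_l|^2\leq C|h(z)|^{-8d}.
$$
So the rational function $F_l:=h^{4d}\cdot(f_l\circ\theta)$ is locally bounded on $V\times W$, hence a polynomial. It is $U$-invariant and homogeneous of degree at least $\deg f_l$. Finally (10) gives
$$
e^{2m\psi}\leq C|h|^{-4d}\sum_l|f_l\circ\theta|^2=C|h|^{-12d}\sum_l|F_l|^2 .\qquad∎
$$

**5.2. Theorem.** *Let $\varphi_{\min}$ be a metric with minimal singularities on $-K_{X_U}$. Then for every divisorial valuation $v$ we have*
$$
v(\varphi_{\min})=v(\|-K_{X_U}\|).
$$

*Proof.* Since $-K_{X_U}=(q+1)\xi$, it is sufficient to prove the statement for $\xi$. Sections define positive metrics, which gives the inequality $\leq$.

Conversely let $\varphi$ be any positive metric on $\xi$, and let $\psi$ be given by Proposition 3.2(i). Apply Lemma 5.1 with $m>d$. Along a local frame $(a,z,t,y)$ of $\xi^*$ the point $(\sqrt t\,z,y)$ is locally bounded. So locally on $X_U$ we have
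$$
|s_{h^2}|^{6d}\,e^{2m\varphi}\leq C\sum_l|s_{F_l^2}| .
$$
This holds first on a dense Zariski open set, and then everywhere since the logarithms of both sides are psh. Now $s_{F_l^2}$ is a section of $(\deg F_l)\,\xi$, and $\deg F_l>2m-2d$. Therefore
$$
6d\,v(s_{h^2})+2m\,v(\varphi)\geq\min_lv(s_{F_l^2})\geq(2m-2d)\,v(\|\xi\|).
$$
Neither $d$ nor $h$ depends on $m$. Dividing by $2m$ and letting $m\to\infty$, we obtain $v(\varphi)\geq v(\|\xi\|)$. ∎

### 5.B. Main result

*Proof of Theorem 1.5.* We keep the notation $(i,j,a_1,\dots,a_n)$ from the proof of Theorem 1.2. Let $F\in\Lambda$ be multihomogeneous with $i$ even. Then
$$
s_F=t^{i/2}F(z,y)\in H^0\big(X,(i/2+j)\,\xi\big). \tag{11}
$$
By Proposition 3.2(ii) every section of a multiple of $\xi$ is a sum of such sections. Every effective class on $Z$ occurs in (11) after multiplication by two.

*Proof of (i).* Let $\Sigma$ be the divisor $t=0$. By (11) we have
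$$
\operatorname{ord}_\Sigma(\|\xi\|)=\inf\frac{i}{i+2j},
$$
where the infimum runs over the non-zero effective classes on $Z$. The classes with $j=0$ give the value one. For $j>0$ the infimum of $i/j$ is $n-1-\tau$ by (8). Hence $\operatorname{ord}_\Sigma(\|\xi\|)=\frac{n-1-\tau}{n+1-\tau}$. Since $-K_X=(n+1)\xi$, we conclude by Theorem 5.2.

*Proof of (ii). Step 1. Monomial valuations.* Let $n=9$. Consider a point of $X$ with $z=y=(1,0,\dots,0)$ and $t=0$, and normalise the coordinates by $z_1=y_1=1$. Since $(1,0,\dots,0)\in\Omega$, the functions $t,z_2,\dots,z_9,y_2,\dots,y_9$ are part of a regular system of parameters. For $w=(w_0,w_2,\dots,w_9)\in\mathbb Q_{>0}^9$ let $v_w$ be the monomial valuation with
$$
v_w(t)=w_0,\qquad v_w(z_k)=v_w(y_k)=w_k\quad(k\geq2).
$$
It is divisorial. Its value on the section (11) is $w_0\,i/2+\sum_{k\geq2}w_ka_k$. The different multihomogeneous components of a section of $m\xi$ have no monomial in common, so the value on their sum is the minimum of these numbers.

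The functions $i/2,a_2,\dots,a_9$ and $i/2+j$ form a system of linear coordinates on $\operatorname{Pic}(Z)_{\mathbb R}$. Let $\Delta\subset\mathbb R^9$ be the slice $i/2+j=1$ of the pseudoeffective cone of $Z$, with coordinates $(i/2,a_2,\dots,a_9)$. It is compact, and by Theorem 5.2 we have
$$
v_w(\varphi_{\min})=10\,\min_{x\in\Delta}\langle w,x\rangle. \tag{12}
$$

*Step 2. A consequence of generalised algebraic singularities.* Suppose that on a smooth projective modification $X'\to X$ the curvature current of $\varphi_{\min}$ is $\sum\lambda_lD_l+T$, where the sum is finite and all the Lelong numbers of $T$ vanish. The Lelong numbers of $T$ remain zero on every further modification [Fav99]. So $v_w(\varphi_{\min})=\sum\lambda_lv_w(D_l)$.

Every divisor on $X'$ is a difference of two divisors defined by pull-backs of fractional ideals on $X$. The value of $v_w$ on an ideal is the minimum of finitely many linear forms in $w$. Thus (12) is a piecewise linear function of $w$, with finitely many pieces. Consequently $\Delta+\mathbb R^9_{\geq0}$ is a polyhedron.

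*Step 3. Infinitely many facets.* Consider the classes $N=\delta L-\sum\mu_kE_k$ obtained from $L$ by quadratic Cremona transformations. They form an infinite set which is stable under permutations of the $\mu_k$. As the points are very general, each of them is the pull-back of a line under a morphism $Z\to\mathbb P^2$ contracting nine disjoint $(-1)$-curves [Nag60]. In particular $N$ is nef, $N^2=1$ and $\sum\mu_k=3\delta-3$.

Infinitely many of these classes satisfy $\delta\geq2$ and $\mu_1=\min_k\mu_k$. For such a class we set
$$
w_0:=\mu_1+2\delta-3>0,\qquad w_k:=\mu_k-\mu_1\geq0,\qquad c:=2\delta-3-\mu_1 .
$$
Using $a_1=i+j-\sum_{k\geq2}a_k$ we compute
$$
N\cdot\Big(jL-\sum_k(j-a_k)E_k\Big)=w_0\,\frac i2+\sum_{k\geq2}w_ka_k-c\Big(\frac i2+j\Big).
$$
Since $N$ is nef, we have $\langle w,x\rangle\geq c$ on $\Delta+\mathbb R^9_{\geq0}$. The nine curves contracted by $N$ give nine affinely independent points of $\Delta$ where equality holds. So $N$ defines a facet of $\Delta+\mathbb R^9_{\geq0}$. Distinct nef classes with $N^2=1$ are not proportional, so they define distinct facets. This contradicts Step 2. ∎

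## Appendix A. The Nagata–Mukai isomorphism

The following statement goes back to [Nag59] and is due to Mukai [Muk04] in this form. We include a proof since we need it for points in arbitrary position.

**A.1. Proposition.** *Let $Z$ be as in Theorem 1.2, and let $U$ be given by (7). Then the piece of multidegree $(j,a_1,\dots,a_n)$ of $\Lambda$ is isomorphic to $H^0(Z,jL-\sum(j-a_k)E_k)$, compatibly with multiplication.*

*Proof.* On the open set $z_1\cdots z_n\neq0$ the group $U$ acts by translation on the functions $y_k/z_k$. So the ring of invariants of this open set is generated by the $z_k^{\pm1}$ and the $r+1$ components of
$$
x:=\sum_k\frac{y_k}{z_k}\,p_k\in\mathbb C^{r+1}.
$$
These components are algebraically independent over $\mathbb C(z)$. An invariant of multidegree $(j,a_1,\dots,a_n)$ is therefore $z_1^{a_1}\cdots z_n^{a_n}\,G(x)$ for a unique form $G$ of degree $j$. We have to decide when it is regular along $z_k=0$.

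Suppose that $G\neq 0$ and write $x=x'+(y_k/z_k)p_k$. As a polynomial in $\sigma$, the expression $G(x'+\sigma p_k)$ has degree $j-\operatorname{mult}_{p_k}G$ for a general $x'\in\mathbb C^{r+1}$. Its leading coefficient is invariant under translation by $p_k$. Since all the points together span $\mathbb C^{r+1}$, this coefficient does not vanish identically on the span of the other points. Thus $G(x)$ has a pole of order exactly $j-\operatorname{mult}_{p_k}G$ along $z_k=0$. The invariant is a polynomial if and only if $\operatorname{mult}_{p_k}G\geq j-a_k$ for all $k$. ∎

## References

[BP04] T. Bauer, T. Peternell, *Nef reduction and anticanonical bundles*, Asian J. Math. 8 (2004).

[Bri09] M. Brion, *Anti-affine algebraic groups*, J. Algebra 321 (2009).

[Cao19] J. Cao, *Albanese maps of projective manifolds with nef anticanonical bundles*, Ann. Sci. Éc. Norm. Supér. 52 (2019).

[CFSTZ26] Y. Chen, S. Filip, S. Sun, V. Tosatti, J. Zhang, *Compact Kähler surfaces with semipositive anticanonical bundle*, arXiv:2609.26716.

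[CH17] J. Cao, A. Höring, *Manifolds with nef anticanonical bundle*, J. reine angew. Math. 724 (2017). We refer to the arXiv version of May 2013.

[CH19] J. Cao, A. Höring, *A decomposition theorem for projective manifolds with nef anticanonical bundle*, J. Algebraic Geom. 28 (2019).

[Dem92] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

[DPS94] J.-P. Demailly, T. Peternell, M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. 3 (1994).

[DPS01] J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. 12 (2001).

[Fav99] C. Favre, *Note on pull-back and Lelong number of currents*, Bull. Sci. Math. 123 (1999).

[Kaw85] Y. Kawamata, *Pluricanonical systems on minimal algebraic varieties*, Invent. Math. 79 (1985).

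[Koi17] T. Koike, *Ueda theory for compact curves with nodes*, Indiana Univ. Math. J. 66 (2017).

[LMPTX23] V. Lazić, S. Matsumura, T. Peternell, N. Tsakanikas, Z. Xie, *The Nonvanishing problem for varieties with nef anticanonical bundle*, Doc. Math. 28 (2023).

[LP20] V. Lazić, T. Peternell, *On generalised abundance, I*, Publ. RIMS 56 (2020).

[Muk04] S. Mukai, *Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem*, in: Algebraic transformation groups and algebraic varieties, Springer, 2004.

[Mül25] N. Müller, *Two nonvanishing results concerning the anti-canonical bundle*, Nagoya Math. J. (2025).

[MWWZ25] S. Matsumura, J. Wang, X. Wu, Q. Zhang, *Compact Kähler manifolds with nef anti-canonical bundle*, arXiv:2506.23218.

[Nag59] M. Nagata, *On the 14-th problem of Hilbert*, Amer. J. Math. 81 (1959).

[Nag60] M. Nagata, *On rational surfaces II*, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960).

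[Ope26] OpenAI, *Anticanonical nonvanishing from smooth semipositivity*, preprint, 2026, github.com/openai/math.

[OT87] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).

[Tev26] J. Tevelev, *On OpenAI's proof of the Nagata conjecture*, arXiv:2610.30050.

[Tot08] B. Totaro, *Hilbert's 14th problem over finite fields and a conjecture on the cone of curves*, Compos. Math. 144 (2008).

[Xie24] Z. Xie, *Rationally connected threefolds with nef and bad anticanonical divisor*, Ann. Inst. Fourier 74 (2024).
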